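\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\named}[2]{\par\medskip\noindent{\bfseries #1.} {\itshape #2}\par\medskip}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Tilting-cotilting equivalence of gentle algebras]{Tilting-cotilting equivalence of gentle algebras with any number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a gentle algebra with $c$ cycles whose Avella-Alaminos--Geiss invariant consists of $c+1$ pairs is determined by this invariant up to tilting-cotilting equivalence, for every $c$. We also prove that derived equivalent gentle algebras with at most three cycles are tilting-cotilting equivalent. Together these results are sharp: for all other numbers of cycles and of pairs we construct derived equivalent gentle algebras which are not tilting-cotilting equivalent. An Appendix describes the tilting modules used.
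\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a basic connected algebra of finite dimension over an algebraically closed field. Passing to the endomorphism algebra of a tilting module (of projective dimension at most one), or dually of a cotilting module, does not change the derived category of $A$ \cite{Ha}. Algebras linked by finitely many such steps are \emph{tilting-cotilting equivalent}. We ask when derived equivalent gentle algebras are linked in this way.

Gentle algebras are closed under derived equivalence \cite{SZ}. Two of their derived invariants are the number of cycles $c(A)=\#Q_1-\#Q_0+1$ of the quiver and the list $\phi_A$ of pairs of natural numbers defined in \cite{AG}. The length of this list is $\#\phi_A=c(A)+1-2g$, where $g\ge0$ is the genus of the surface of $A$. Avella-Alaminos \cite{Av} proved that $\phi_A$ determines the derived category when $c(A)=2$ and $\#\phi_A=3$. Later a complete derived invariant of all gentle algebras was found by means of line fields \cite{LP,APS,Op}. It reduces to $\phi_A$ when $\#\phi_A=c(A)+1$, but it gives no chain of tilting modules.

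Such chains are known to exist for at most one cycle \cite{AH,AS,BGS}, for two cycles \cite{BM,Bo}, and for the derived classes of gentle cluster tilted algebras \cite{BB}. On the other hand, Ni \cite{Ni} gave counterexamples with $c(A)\geq4$ and $\#\phi_A\le2$. Chang and Tang \cite{CT} found, for each $g\ge2$, derived classes with $\#\phi_A=1$ that contain at least $g+1$ tilting-cotilting classes. We settle the question for all values of $c(A)$ and $\#\phi_A$. The first result extends the main theorems of \cite{Av} and, in the non degenerate case, of \cite{BM} to any number of cycles.

\named{Theorem I}{Let $A$ and $B$ be gentle algebras with $\#\phi_A=c(A)+1$. The following are equivalent: \textup{(1)} $\phi_A=\phi_B$; \textup{(2)} $A$ and $B$ are derived equivalent; \textup{(3)} $A$ and $B$ are tilting-cotilting equivalent.}

What is new here is that (1) implies (3). The second result closes the gap between \cite{Bo} and \cite{Ni}.

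\named{Theorem II}{Derived equivalent gentle algebras with at most three cycles are tilting-cotilting equivalent.}

The third shows that no further value of $(c(A),\#\phi_A)$ can be added.

\named{Theorem III}{Let $g\ge1$, $p\geq1$ and $c=2g+p-1\ge4$. There are derived equivalent gentle algebras of finite global dimension, with $c$ cycles and $\#\phi=p$, which are not tilting-cotilting equivalent, nor even linked by a chain of two-term tilting complexes. For fixed $g\ge2$ and $p$, the number of tilting-cotilting classes in such a derived class is unbounded.}

Thus the two equivalence relations agree on the gentle algebras with $c$ cycles and $p$ pairs \emph{if and only if $p=c+1$ or $c\le3$}. We do not classify the tilting-cotilting classes in the range of Theorem III.

As in \cite{Av}, we transform the threads of the algebra, remove a part of it, and lift the transformations found by induction. Our basic flip is a generalized Kauer move \cite{So}; compare the reflections of \cite{BM} and the transformations of Holm, Schr\"oer and Zimmermann in the Appendix of \cite{Av}. The main tool is a version of it which lifts from any subgraph to the whole graph. Antipov \cite{An} used Kauer moves to classify Brauer graph algebras on the sphere, and our merging of faces imitates the merging of zeros in \cite{KZ}. Theorem III builds on a symmetry argument of Dugas \cite{Du} and Ni \cite{Ni}. No computer calculation is used.

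Section \ref{prel} fixes notation and quotes the results we need. Section \ref{forms} lists the normal forms and Section \ref{trans} defines the transformations. The reductions are carried out in Section \ref{red}, and the three theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

\subsection{Threads as words}
A \emph{graph} $\Gamma$ is a finite family of nonempty words, whose letters are all distinct, with a fixed-point-free involution $h\mapsto\bar h$ on the letters. The words are the \emph{vertices} and the pairs $\{h,\bar h\}$ are the \emph{edges}. An edge is named by either of its letters. Graphs are connected, and subgraphs are obtained by erasing edges. We write $N$ for the number of vertices. From now on vertices, edges and loops belong to the graph, not to the quiver.

The algebra $A(\Gamma)$ has one indecomposable projective $P_x$ for each edge $x$. A basis of the morphisms between them consists of the identities and of one morphism $(h,h'):P_h\to P_{h'}$ whenever $h$ is earlier than $h'$ in the same word. The composite of $(h,h')$ and $(h',h'')$ is $(h,h'')$, and all other composites of two such morphisms vanish. These algebras are exactly the gentle algebras; the words are the permitted threads \cite{Av,Sch}.

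A \emph{position} is the beginning of a word, its end, or a gap between consecutive letters. The position just after $\bar h$ is said to \emph{follow} the position just before $h$. The gaps are the \emph{unmarked corners}. The end and the beginning of a word together form its \emph{marked corner}. The relation ``follows'' arranges the corners in cycles, called \emph{faces}. They are the faces of the ribbon graph obtained by reading the words cyclically. Let $g$ be its genus; $\Gamma$ is \emph{planar} if $g=0$.

A face has \emph{type} $(n,m)$ if it has $n$ marked and $m$ unmarked corners. It is \emph{unmarked} if $n=0$. Otherwise its positions form $n$ \emph{segments}, each running from the beginning of a word to the end of a word. A face is \emph{loose} if $n,m\ge1$ and $(n,m)\ne(1,1)$. The list of the types $(n_i,m_i)$ of the faces is $\phi_{A(\Gamma)}$, and the global dimension is finite if no face is unmarked \cite{OPS}. Euler's formula gives
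\begin{equation}\label{euler}
c=2g+\#\phi-1,\qquad \sum_i(m_i-n_i-2)=4g-4 .
\end{equation}

\subsection{Previous results}
A \emph{walk} is a path in $\Gamma$ which, at each intermediate vertex, \emph{turns} from one letter to a different one. The winding number $w$ of a closed walk is the number of turns to a later letter minus the number of turns to an earlier letter. If $g=1$, choose two simple closed curves $\alpha,\beta$ on the ribbon surface meeting once, and put
\[d(\Gamma)=\gcd\bigl(w(\alpha),\,w(\beta),\,m_1-n_1-2,\,m_2-n_2-2,\dots\bigr).\]
We use the following part of \cite{AG} and \cite[Theorem 7.4]{APS}.

\named{Theorem A}{Derived equivalent gentle algebras have the same $\phi$. Two gentle algebras of genus one with the same $\phi$ are derived equivalent if and only if they have the same $d$. In genus at least two, at most three derived classes share the same $\phi$.}

Thicken $\Gamma$ to a surface and push each vertex to the boundary through its marked corner. The edges become the arcs of a \emph{dissection}: they are simple and disjoint, and each complementary region is a polygon containing exactly one boundary segment between consecutive vertices or one boundary circle without vertices. Every arc between vertices is homotopic to a walk. A walk $x_1,\dots,x_j$ defines, up to shift, a \emph{string complex} with terms $P_{x_1},\dots,P_{x_j}$. Its differential consists of the morphisms given by the turns, each directed from the earlier to the later letter. Each end of the walk has the degree of the corresponding extreme term. String complexes are isomorphic only if their walks agree up to inversion \cite{BeM}. The following is in \cite[Sections 5 and 6]{APS}, based on \cite{OPS}.

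\named{Theorem B}{The basic tilting complexes over $A(\Gamma)$ are the sums of the string complexes of the arcs of a dissection, shifted so that at each vertex all ends have the same degree. The endomorphism algebra is $A(\Gamma')$, where the words of $\Gamma'$ list the ends of these arcs in the order in which they leave each vertex.}

\section{Normal forms}\label{forms}

\subsection{Genus zero}
A planar graph is \emph{reduced} if it has one vertex or no loose face. We shall see that reduced graphs with the same $\phi$ are equivalent, so any one of them serves as a normal form.

\subsection{Necklaces}
Let $B_i$, for $i\in\mathbb Z/N$, be words of lengths $k_i\geq1$, and let $\bar B_i$ consist of the barred letters in the same order. The \emph{necklace} $\Lambda(k_1,\dots,k_N)$ has the vertices $v_i=[\bar B_{i-1}B_i]$.

Suppose that exactly $p\ge1$ of the $k_i$ are even. They cut the cycle of vertices into $p$ intervals. A face entering a block of odd length leaves it at the other end, and one entering a block of even length comes back. So there is one face for each interval. If the interval has $n$ vertices, is bounded by the even entries $k,k'$ and contains the odd entries $k_j$, this face has type
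\begin{equation}\label{neck}
\Bigl(n,\ n+k+k'-2+2\sum_j(k_j-1)\Bigr).
\end{equation}

\subsection{Genus one with at most two faces}
The normal forms with one face are $K_0=[x\,y\,t],[\bar x\,\bar y\,\bar t\,]$ and the necklaces $K_e=\Lambda(1,\dots,1,2)$ with $e\ge1$ vertices. Thus $K_1=[x\,y\,\bar x\,\bar y]$, and for $e\ge2$
\[v_1=[x\,y\,f_1],\qquad v_i=[\bar f_{i-1}\,f_i]\quad(1<i<e),\qquad v_e=[\bar f_{e-1}\,\bar x\,\bar y].\]
We have $d(K_e)=e$. Hence $d(\Gamma)=\gcd(e,m_1-n_1-2,\dots)$ for every graph $\Gamma$ of genus one containing $K_e$.

A \emph{chain} from $u$ to $v$ is a path of new edges $r_1,\dots,r_j$, with $r_1$ added at the end of $u$, $\bar r_j$ added at the beginning of $v$, and new vertices $[\bar r_i\,r_{i+1}]$. To \emph{double} an edge $h$ is to insert $z$ just after $h$ and $\bar z$ just before $\bar h$. This adds a face of type $(0,2)$, and every such face arises in this way. We use the following graphs.
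\begin{itemize}
\item $Z(N,e)$, for $1\le e\le N$, is $K_e$ with a chain of $N-e+1$ edges from $v_e$ to $v_1$.
\item $X_n$, for $n\geq1$, is $K_0$ with a chain of $n$ edges from a vertex to itself.
\item $Y=[z\,x\,y\,t],[\bar x\,\bar y\,\bar z\,\bar t\,]$ and $H=[z\,x\,y\,t],[\bar z\,\bar x\,\bar y\,\bar t\,]$.
\item $K_e'$ is $K_e$ with the edge $\bar y$ doubled.
\end{itemize}
With two faces $F_1,F_2$ we number them so that $\kappa:=m_2-n_2-2=-(m_1-n_1-2)\ge0$. The normal forms are:
\[
\begin{array}{l|c|c|c|c}
 & F_1&F_2&\kappa&d\\ \hline
Z(N,e),\ e\mid N+2&(N,0)&(0,N+4)&N+2&e\\
{[z\,x\,\bar z\,y\,\bar x\,\bar y]}&(1,1)&(0,4)&2&1\\
{[z\,\bar z\,x\,y\,\bar x\,\bar y]}&(0,1)&(1,4)&1&1\\
Y&(1,1)&(1,5)&2&2\\
X_n&(n,0)&(1,n+5)&n+2&n+2\\
\Lambda(3,1^{N-1})&(N,2)&(0,N+2)&N&N\\
\Lambda(2,1^{n_1-1},2,1^{n_2-1}),\ K'_{n_1+n_2}&(n_1,n_1+2)&(n_2,n_2+2)&0&n_1+n_2\\
H,\ K_0'\quad(n_1+n_2=2)&(n_1,n_1+2)&(n_2,n_2+2)&0&0
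\end{array}
\]
Here $1^j$ stands for $j$ entries $1$, and in the last two rows $K'$ is used when $n_1n_2=0$. Inspection of the table shows:

\medskip\noindent$(*)$ \emph{Of two different normal forms with the same $\kappa$ and $d$, one has both larger $n_1$ and smaller $n_2$, and it belongs to the last three rows.}

\section{Transformations of the threads}\label{trans}

\subsection{Flips and slides}
\begin{definition}
Let $S\subseteq\Delta$ be sets of edges such that every letter $h$ of $S$ has a letter of $\Delta\setminus S$ later in its word. Let $a(h)$ be the first of these, and let $X(h)$ be the maximal string, possibly empty, of letters outside $\Delta$ which comes just after $h$. The \emph{flip} $\mu(\Delta,S)$ has two steps. First each $X(h)$ is moved to just before $\bar h$. Then each string $X(\bar h)h$ is moved to just after $\overline{a(h)}$, strings with the same $a(h)$ keeping their order.

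When $\Delta$ consists of all edges we simply say that we \emph{flip $S$}. Then each maximal string of letters of $S$ jumps from just before a letter $a$ to just after $\bar a$.
\end{definition}

\begin{definition}
A \emph{leaf} is a vertex $[x]$, or its edge, in a graph with more than one edge. A \emph{pendant bigon} is a vertex $[x\,y]$ such that $\bar x\bar y$ is a subword of another vertex. If $\bar x$, respectively $\bar x\bar y$, stands just before a letter $a$, the \emph{slide} moves it to just after $\bar a$.
\end{definition}

The inverses of these transformations are the same transformations applied to the reversed words. We call them \emph{backward} flips and slides. So every statement below has a mirror image.

\begin{proposition}\label{tilt}
If $\Gamma'$ is obtained from $\Gamma$ by a flip or a slide, then $A(\Gamma')$ is the endomorphism algebra of a tilting $A(\Gamma)$-module.
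\end{proposition}

The proof is in the Appendix.

\begin{example}
The two algebras in \cite[Section 6]{Av} which are not linked by the transformations of that paper have the graphs $[a\,x\,y\,b],[\bar a\,\bar b],[\bar x\,\bar y]$ and $[a\,b],[\bar a\,\bar b\,x\,y],[\bar x\,\bar y]$. They differ by one slide.
\end{example}

\begin{lemma}\label{lift}
A flip of $\Gamma$ induces a bijection $\theta$ of positions which preserves the relation ``follows'' and fixes the beginning and the end of each word. If $\Gamma$ is a subgraph of $\hat\Gamma$, the same pair $(\Delta,S)$ defines a flip of $\hat\Gamma$, which carries the letters outside $\Gamma$ along by $\theta$.
\end{lemma}

\begin{proof}
Suppose first that $\Delta$ consists of all edges. For $h\in S$, send the position after $h$ to the position before $\bar h$. Send any other position to the position, in the new graph, just before the next letter of its word outside $S$, or to the end of the word if there is no such letter. Let $h_1\dots h_j$, with $j\ge0$, be the maximal string of letters of $S$ before a letter $a\notin S$. The positions before $h_1,\dots,h_j,a$ are followed by those after $\bar h_1,\dots,\bar h_j,\bar a$. The map $\theta$ sends the former to the positions before $a,\bar h_1,\dots,\bar h_j$ and the latter to the positions after $\bar a,h_1,\dots,h_j$, as required.

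In general, the definition of $\mu(\Delta,S)$ says that the letters outside $\Delta$ are carried along, in order, by the bijection just defined for $\Delta$. Both assertions follow.
\end{proof}

Thus flips and slides identify the faces of the two graphs, preserving types. From now on \emph{faces are labelled}. Two graphs are \emph{equivalent}, written $\Gamma\sim\Gamma'$, if forward and backward flips and slides take one to the other, respecting the labels. Their algebras are then tilting-cotilting equivalent.

\subsection{Adding an edge}
\begin{lemma}\label{chord}
Let the edge $z$ separate an unmarked face from a different face with at most one marked corner. Then the equivalence class of $\Gamma$ depends only on $\Gamma-z$, the face containing $z$, and the types of the two faces.
\end{lemma}

\begin{proof}
The two letters of $z$ lie at a prescribed distance in one segment, or in an unmarked face, of $\Gamma-z$. Flipping $z$ moves both to the following positions. This is possible unless one of them ends a word.
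\end{proof}

\begin{lemma}\label{double}
If $\Gamma\sim\Gamma'$, then any graph obtained by doubling an edge of $\Gamma$ is equivalent to any graph obtained by doubling an edge of $\Gamma'$.
\end{lemma}

\begin{proof}
If $hh'$ is a subword, flipping the new edge turns the doubling of $h$ into the doubling of $h'$. By connectedness all doublings of $\Gamma$ are equivalent. Flips lift by Lemma \ref{lift}. A slide along $a$ lifts if we double $a$.
\end{proof}

A face of type $(1,1)$, marked at $v$, is given by a word $v=[x\dots y]$ such that $\bar x\bar y$ is a subword. To \emph{collapse} it, identify the edges $x$ and $y$ and read the word of $v$ cyclically. The graph is recovered from the result by choosing the letter at $v$ to be split.

\begin{lemma}\label{collapse}
The equivalence class of the graph does not depend on this choice.
\end{lemma}

\begin{proof}
Flipping $x$ leaves the collapsed graph unchanged and replaces the chosen letter by its cyclic successor.
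\end{proof}

For example, every loopless graph with faces $(1,1),(1,5)$ is equivalent to $Y$. Indeed it collapses to three parallel edges on a torus, and a rotation permutes the three corners at the other vertex transitively.

\subsection{Adding leaves}
An \emph{extension} of $\Gamma_0$ is a graph obtained from it by adding leaves one after another. A leaf changes the type $(n,m)$ of its face into $(n+1,m+1)$. It does not change $g$, $\kappa$ or $d$.

\begin{lemma}\label{ext}
\textup{(1)} If $\Gamma_0\sim\Gamma_0'$, every extension of $\Gamma_0$ is equivalent to an extension of $\Gamma_0'$.

\textup{(2)} Suppose that in each face of $\Gamma_0$ at most one vertex marked in that face begins or ends with a loop. Then two extensions of $\Gamma_0$ with the same labelled face types are equivalent.
\end{lemma}

\begin{proof}
(1) It suffices to treat one new leaf $\ell$ and one transformation. For flips use Lemma \ref{lift}. Consider a slide of $\bar x$ or $\bar x\bar y$ along $a$. The letter $\ell$ obstructs it only if it lies at the vertex of $x$ or between $\bar x$ and $a$. If $\ell$ is not in the face $(1,1)$ bounded by $x$ and $y$, slide it to the position before $\bar x$ or after $\bar a$. If it is in that face, slide it so as to obtain $[x\,y\,\ell]$ and flip $\{x,y\}$. This moves $\bar x\bar y$ behind $\bar a$ and gives the vertices $[\ell]$ and $[\bar\ell\,x\,y]$, as required.

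(2) Slides move a leaf $\ell$ through a whole segment. We claim that it can also cross the marked corner of a vertex $v=[a\,W\,b]$ if $a$ and $b$ are not loops. Put $\ell$ just after $\bar a$ and apply $\mu(\{a,b,\ell\},\{a\})$. We get the vertices $[b]$ and $[\bar\ell\,W\,\bar a]$, the letter $\ell$ takes the place of $\bar a$, and $a$ comes just after $\bar b$. After renaming, this is the original graph with the leaf just before $\bar b$. If $v=[a]$, the positions before and after $\bar a$ give isomorphic graphs. This proves the claim.

Hence, for any extension of $\Gamma_0$, all ways of adding a leaf in a given face are equivalent. Given two extensions with the same types, remove from each an added leaf in the same face, and use induction and (1).
\end{proof}

\section{Reduction of a graph to its normal form}\label{red}

\subsection{Leaves and branches}
Call $\Gamma$ \emph{minimal} if no graph equivalent to it has a leaf. By Lemma \ref{ext}(1) and induction, every graph is equivalent to an extension of a minimal one.

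\begin{lemma}\label{leaf}
Let the marked corner of $v$ lie in the face $F$ and be followed by an unmarked corner. In other words, if $a$ is the first letter of $v$, there is a subword $\bar ah$. Flips turn $v$ into a leaf in each of the following cases:
\begin{enumerate}
\item $F$ is not of type $(1,1)$ and has no other corner at $v$;
\item $F$ is not of type $(1,1)$ and $v$ has two letters;
\item $v$ has at most three letters, $a$ is not a loop, and $\bar h$ is not in $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the last letter of $v$; we may assume $b\neq a$. In cases (1) and (2), neither $a$ nor $b$ is a loop. Moreover $\bar h$ is not in $v$, for otherwise $\bar h=b$ and $F$ has type $(1,1)$. Then $\mu(\{a,b,h\},\{a\})$ leaves only $b$ in $v$.

In case (3), $F$ is not of type $(1,1)$, so we may assume that $v$ has three letters. If the last two form a loop, flip it backward. Otherwise flip $a$ and apply (2), which is possible by Lemma \ref{lift}.
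\end{proof}

A \emph{branch} at $v$ is a nonempty proper set $D$ of edges which shares only the vertex $v$ with the other edges and whose letters at $v$ are consecutive. It is \emph{planar} if it is planar as a graph. Its \emph{exterior} is the face of $D$ containing the marked corner of $v$. The corners of the exterior at vertices other than $v$ are the \emph{exterior corners}. Suppose that the letters of $D$ at $v$ stand just before $a$. We say that $D$ can be \emph{pushed} along $a$ if $\Gamma$ is equivalent to a graph in which $D$ is replaced by a planar branch with as many edges, placed just after $\bar a$.

We use the following consequence of the Jordan curve theorem. In a planar graph, the corners of one face cut the word of a vertex into \emph{pieces}, and different pieces belong to parts of the graph which meet only at that vertex. Either a piece is \emph{bounded by a loop}, that is, of the form $x\dots\bar x$, or neither its first nor its last letter is a loop. A planar branch bounded by a loop $x$ is pushed along $a$ by $\mu(\{x,a\},\{x\})$.

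\begin{lemma}\label{branch}
Let $\Gamma$ be minimal, without faces of type $(0,2)$, and let $D$ be a planar branch. Then
\begin{enumerate}
\item all exterior corners of $D$ are unmarked;
\item $D$ can be pushed along the letter after it, and backward along the letter before it, whenever these exist.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of edges of $D$, for all graphs in the class of $\Gamma$. By symmetry assume that $D$ stands just before a letter $a$ at $v$. If the exterior has two corners at $v$, then $D$ consists of two smaller branches, and we push them in turn. So assume that it has only one.

(1) Suppose that some exterior corner is marked, and let the last one along the exterior be at $u$. It is followed by an unmarked corner. The exterior cuts $u$ into pieces. Write $u=[D'\,R\,D'']$, where $R$ is the piece leading to $v$. It is not bounded by a loop, since the exterior visits $v$. Each of $D'$ and $D''$ is empty or is a smaller planar branch. Push $D'$ along the first letter of $R$, and $D''$ backward along its last letter. Now the marked corner of $u$ is the only corner of its face at $u$. It is still followed by an unmarked corner, and the face has at least three corners. Lemma \ref{leaf}(1) contradicts minimality.

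(2) We use a second induction, on the number $k$ of letters of $D$ at $v$. Let $x$ be the first and $y$ the last of them. We may assume that they are not loops. By (1) there is a subword $\bar xh$. If $k=1$, flipping $x$ pushes $D$. If $k>1$ and $h\ne\bar y$, then $\bar h$ is not in $v$, and $\mu(\{x,y,h\},\{x\})$ reduces $k$ to $1$. So let $\bar x\bar y$ be a subword of a vertex $u$.

Let $k>2$. Suppose that some face of $D$ has two corners at $v$. Then there is a branch whose letters at $v$ lie strictly between $x$ and $y$; choose a maximal one. A loop together with the letters between its ends is such a branch, so the letter after the chosen branch is not a loop. Pushing the branch along that letter lowers $k$.

Suppose instead that every face of $D$ has at most one corner at $v$, so that $D$ has no loop at $v$. Take a letter $z$ between $x$ and $y$. As there are no leaves, $\bar z$ has a neighbour $h'$, say just after it. If $\bar h'$ were in $v$, then $z$ and $h'$ would bound a face of type $(0,2)$. Hence flipping $z$ lowers $k$. If the neighbour is before $\bar z$, flip backward.

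Finally let $k=2$ and $u=[W\,\bar x\,\bar y\,W']$. If $W'$ is not empty, flipping $\{x,y\}$ pushes $D$. If $W$ and $W'$ are both empty, $D$ is a pendant bigon and we slide it. In the remaining case $W$ belongs to a smaller branch. Push it along $\bar x$ and then along $y$; this makes $W'$ nonempty.
\end{proof}

\subsection{Genus zero}
\begin{proposition}\label{planarleaf}
\textup{(1)} A minimal planar graph is reduced.

\textup{(2)} In a planar graph with two vertices, a vertex marked in a loose face can be turned into a leaf by flips.
\end{proposition}

\begin{proof}
Let $N\ge2$ and let $F$ be a loose face. Choose a vertex $v$ whose marked corner lies in $F$ and is followed by an unmarked corner. In (2) we take the given vertex; if its marked corner is only preceded by an unmarked one, we use the mirror argument. Cut $v$ into pieces at the corners of $F$.

Suppose that all pieces are bounded by loops. There are at least two of them, and one, $x\dots\bar x$, contains a letter $z$ which is not a loop. By symmetry let it stand just before a letter $h$. Then $\mu(\{x,z,h\},\{x\})$ gives $F$ a corner at the vertex of $\bar z$. So we may assume $v=[D'\,R\,D'']$, where $R$ is a piece not bounded by a loop.

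If $D'$ and $D''$ can be pushed along the first and last letters of $R$, then Lemma \ref{leaf}(1) turns $v$ into a leaf. If $N=2$, all pieces other than $R$ are bounded by loops, so they can be pushed by flips. This proves (2). For (1), Lemma \ref{double} allows us to assume that there is no face of type $(0,2)$. If the graph were minimal, Lemma \ref{branch} would push $D'$ and $D''$, a contradiction.
\end{proof}

\begin{proposition}\label{core}
Two reduced planar graphs with the same labelled face types are equivalent.
\end{proposition}

\begin{proof}
We use induction on the number of edges.

\emph{Case 1: there is one vertex, and the marked face $F$ has type $(1,m)$ with $m\ge1$.} Fix another face $G$. The dual graph is a tree. Suppose that its path from $F$ to $G$ starts with the edges $x,y$, so that the word is $\dots x\dots y\dots\bar y\dots\bar x\dots$. As $m\ge1$, the string $x\dots\bar x$ has a neighbour $h$, say just after it. Then $\mu(\{x,y,h\},\{x\})$ makes $y$ a side of $F$ and shortens the path. So in both graphs we may assume that an edge $z$ separates $F$ from $G$. By induction the graphs with $z$ erased are equivalent, necessarily by flips. Lemmas \ref{lift} and \ref{chord} finish this case.

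In the remaining cases every marked face has type $(1,1)$ or $(n,0)$. If there is no unmarked face, \eqref{euler} shows that the graph is $[x],[\bar x]$ or $[x\,y],[\bar x\,\bar y]$. Otherwise the faces $(n,0)$ are bounded by disjoint cycles. Contract each of them to a point and collapse the faces $(1,1)$. We get a plane graph $\bar\Gamma$ whose vertices correspond to the marked faces and whose faces are the unmarked faces. If there is a face $(1,1)$, then $\bar\Gamma$ has at least two vertices, since Case 1 is excluded.

\emph{Case 2: there is exactly one unmarked face.} Then $\bar\Gamma$ is a tree. If it has at most one edge, the class of $\Gamma$ is determined, by Lemma \ref{collapse}. Otherwise consider a terminal vertex of $\bar\Gamma$. By Lemma \ref{collapse} we may assume that its neighbour does not split their common edge. The terminal vertex is then either a pendant bigon or a cycle attached by a single edge. Sliding the bigon, or flipping that edge, moves it around the unmarked face to any position of the rest of the graph.

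Fix a vertex $\rho$ of $\bar\Gamma$. Moving terminal vertices one at a time, we turn $\bar\Gamma$ into a star with centre $\rho$ whose edges are in a prescribed order. If $\rho$ is a cycle, we attach them all at one corner. By Lemma \ref{collapse} this determines the class of $\Gamma$.

\emph{Case 3: there are several unmarked faces.} By Lemma \ref{collapse} we may assume that all split edges belong to a spanning tree of $\bar\Gamma$. The other edges then connect all unmarked faces in the dual graph of $\Gamma$. Two adjacent unmarked faces cannot both have type $(0,1)$. So we may fix an unmarked face $F$ with at least two sides, and another unmarked face $G$.

Suppose that a shortest dual path of unmarked faces from $F$ to $G$ starts with the edges $x,y$. Flipping $x$ rotates it inside an unmarked face of $\Gamma-x$. After some rotations $y$ is a side of $F$, and the path is shorter. So in both graphs we may assume that an edge $z$ separates $F$ from $G$. By induction the graphs with $z$ erased are equivalent. These graphs have no leaves, because they have no loose face. In view of Lemmas \ref{lift} and \ref{chord}, it remains to lift the slide of a pendant bigon $[x\,y]$, with $\bar x\bar ya$ a subword.

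This slide lifts at once if $z$ avoids the two consecutive corners $xy$ and $\bar ya$. Let $L\geq3$ be the number of corners of their face. If $L=3$ the slide does not change the graph. If $L\geq4$ we can rotate $z$ away from both corners, unless $L=4$ and $z$ joins opposite corners. In that case we may assume that we have the vertex $[x\,z\,y]$ and the subword $\bar a\bar z$. Flipping $y$ backward gives $[\bar y\,x\,z]$ and the subword $\bar ay\bar z$. This is the graph after the slide, with $x$ as the added edge.
\end{proof}

\subsection{Genus one}
\begin{lemma}\label{sub}
Flips take every graph of genus one to a graph containing some $K_e$, $e\geq0$.
\end{lemma}

\begin{proof}
Erasing edges between different faces gives a subgraph of genus one with one face. Among all such subgraphs of all graphs reached by flips, choose one, $\Delta$, with fewest edges. By Lemma \ref{lift}, no flips of $\Delta$ produce a leaf. By Lemma \ref{leaf}(2) and its mirror image, the marked corner of a vertex with two letters lies between two marked corners. The numbers of letters of the vertices of $\Delta$ exceed two by a total of $2$.

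Suppose that some vertex has four letters. It is then the only vertex whose marked corner can be next to an unmarked one. So it is the only vertex, and $\Delta=K_1$.

Otherwise two vertices have three letters each. They carry no loops, as there is only one face. One of them, $v=[x\,y\,t]$, has its marked corner followed by an unmarked one. There is no face of type $(1,1)$, so Lemma \ref{leaf}(3) shows that $\bar x\bar y$ is a subword of the other one, $u$. If $u=[\bar x\,\bar y\,h]$, then $h=\bar t$, since otherwise flipping $\{x,y\}$ makes $v$ a leaf; thus $\Delta=K_0$. If $u=[h\,\bar x\,\bar y]$, the remaining edges form a path from $v$ to $u$. Each of them is last at its end nearer to $v$ and first at the other end. Thus $\Delta=K_e$ with $e\ge2$.
\end{proof}

\begin{proposition}\label{torus}
A minimal graph of genus one with at most two faces is equivalent to one of the normal forms of Section \ref{forms}.
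\end{proposition}

\begin{proof}
By Lemma \ref{sub} we may assume that $\Gamma$ contains $K=K_e$. Choose $\Gamma$ in its class so that $K$ has fewest edges. If there is one face, then $\Gamma=K$, as there are no leaves. If there is a face $(0,2)$, Lemma \ref{double} reduces us to one face, and $\Gamma$ is equivalent to some $K_e'$. If $N=1$, then $\Gamma$ is $K_1$ with one more loop, and Lemma \ref{chord} leaves five classes, all in the table.

Exclude these cases. The edges outside $K$ form either a path with both ends on $K$ or a cycle joined to $K$ by a path. Call this part $R$. The list of normal forms is closed under reversal, up to equivalence, so we may use mirror images.

\emph{Step 1: $R$ is not a branch.} Otherwise Lemma \ref{branch} moves it to any position in its segment of $K$. If $e\ne1$, this segment starts at a vertex $[a\dots]$ of $K$ with at most three letters and no loop. Put $R$ just after $\bar a$; then Lemma \ref{leaf}(3) gives a leaf. If $e=1$, put $R$ at the beginning, obtaining $[R\,x\,y\,\bar x\,\bar y]$. Here $R$ has at most two letters, and they are not loops since $N\geq2$. After flipping $\{x,y\}$ backward only these letters remain. By Lemma \ref{branch}(1) this vertex has the only marked corner of its face, and Lemma \ref{leaf}(2) gives a leaf.

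\emph{Step 2: $R$ is a single edge or a chain.} By Step 1, $R$ is a path. Let $[a\,b]$ be an interior vertex. If $\bar a$ is not last in its word, Lemma \ref{leaf}(3) shows that $\bar a\bar b$ is a subword, and $R$ is a branch. So $\bar a$ is last, and likewise $\bar b$ is first. Hence $R$ is a chain.

\emph{Step 3: $e\le1$.} If $e=1$, then $R$ is a chain and $\Gamma=Z(N,1)$. Let $e=0$. A chain gives $X_n$ or $\Lambda(3,1,\dots,1)$. If $R$ is a single edge $z$, flip it backward until one of its letters is first, say $z$ just before $x$. The letter $\bar z$ cannot be just after $z$, by Step 1, nor just after $\bar x$, as there is no face $(0,2)$. If it is just after $x$ or $y$, then Lemma \ref{leaf}(3) or its mirror image applies to $[\bar x\,\bar y\,\bar t\,]$. The remaining positions, after $t$, before $\bar x$, after $\bar y$ and after $\bar t$, give $X_1$, $H$, $Y$ and $\Lambda(3,1)$.

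Now let $e\geq2$. The face of $K$ has one long segment. Its positions $0,1,\dots,e+3$ are the one before $x$ and those after $\bar x,y,\bar f_1,\dots,\bar f_{e-1},x,\bar y$, in this order. Every other segment consists of the beginning of $v_{i+1}$ and the end of $v_i$, for some $i<e$.

\emph{Step 4: both ends of $R$ are in the long segment.} A chain gives $Z(N,e)$. Otherwise $R$ is an edge $z$ whose letters are at a distance $s$ with $2\le s\le e+2$. Flip it to the positions $1$ and $s+1$. By Lemma \ref{leaf}(3) applied to $v_1$, the position $s+1$ must be in $v_1$. So $s=e+1$, and $\Gamma=\Lambda(3,1,\dots,1)$. This step does not use the choice of $K$.

\emph{Step 5: some end of $R$ is in a short segment.} By symmetry let an end of $R$ be the last letter of $v_i$, with $i<e$ as large as possible. By Lemma \ref{leaf}(3) the other end lies in $v_{i+1}$. Suppose that it is the first letter. Replacing $f_i$ by $R$ in $K$ then gives some $K_{e'}$, and $f_i$ has both letters in its long segment at a distance $s$ with $2\le s<e'$. This contradicts Step 4.

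So $R$ is a single edge $z$. If $\bar z$ comes just after $\bar f_i$, then $\Gamma$ is a necklace with two entries $2$ and all others $1$. Otherwise, by the choice of $i$, we have $i+1=e$, and $v_e$ is $[\bar f_{e-1}\,\bar x\,\bar z\,\bar y]$ or $[\bar f_{e-1}\,\bar x\,\bar y\,\bar z]$. For $e=2$ both graphs are loopless with a face $(1,1)$, hence equivalent to $Y$. Let $e\geq3$. In the first graph Lemma \ref{leaf}(3) applies to $v_1$. In the second, flip $z$ backward; the mirror image of Lemma \ref{leaf}(3) then applies to $v_{e-1}$. Both contradict minimality.

\emph{Step 6: if $\Gamma=Z(N,e)$, then $e$ divides $N+2$.} Let $e\ge2$. Flip $y$ and erase $f_1$. The resulting subgraph has one face. In it $y$ and $x$ close up cycles which cross once and have winding numbers $\pm e$ and $\pm(N+2-e)$. Its invariant is therefore $d=\gcd(e,N+2)$. By Lemma \ref{sub} and Theorem A, flips make it contain $K_d$. The choice of $K$ gives $e=d$.
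\end{proof}

\begin{lemma}\label{link}
Let $M$ belong to the last three rows of the table, with $n_1\ge1$. Then $M$, with a suitable leaf added in $F_2$, is equivalent to a graph with a leaf in $F_1$.
\end{lemma}

\begin{proof}
In each case there is a vertex $v$, marked in $F_1$, which begins with two letters $x,y$ such that $\bar x\bar y$ is a subword and the position after $\bar y$ lies in $F_2$. For $K_e'$ the doubling edge $y'$ stands between $x$ and $y$. Insert a leaf $\ell$ just after $\bar y$ and apply $\mu(\Delta,\{x,y\})$, where $\Delta$ consists of all edges other than $y'$.

Unless $M=\Lambda(3)$, the vertex $v$ is left with at most two letters, and Lemma \ref{leaf}(2) makes it a leaf. For $M=\Lambda(3)=[x\,y\,z\,\bar x\,\bar y\,\bar z]$ we obtain $v=[z\,\ell\,\bar z\,x\,y]$ and $[\bar\ell\,\bar x\,\bar y]$. Flipping $z$ gives $v=[\ell\,x\,y]$ and $[\bar\ell\,z\,\bar x\,\bar z\,\bar y]$, and Lemma \ref{leaf}(3) applies to $v$.
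\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem I]
We know that (3) implies (2) and that (2) implies (1). Let $\Gamma$ and $\Gamma'$ be planar with the same labelled face types $(n_i,m_i)$. By Proposition \ref{planarleaf}(1) they are equivalent to extensions of reduced graphs $\Gamma_0$ and $\Gamma_0'$. We first arrange that these have the same labelled types.

Suppose that $m_i\le n_i$ for some $i$. This face is still marked in $\Gamma_0$. If $\Gamma_0$ has one vertex, the face has type $(1,0)$ or $(1,1)$ there. So in any case $\Gamma_0$ has no loose face. Its $j$th face must then have type $(0,m_j-n_j)$, $(1,1)$ or $(n_j-m_j,0)$, according as $m_j-n_j$ is positive, zero or negative. The same holds for $\Gamma_0'$.

Suppose instead that $m_i>n_i$ for all $i$. Then $\Gamma_0$ and $\Gamma_0'$ have one vertex each, marked in loose faces $F$ and $F'$, and these faces determine their types. If $F\ne F'$, the extension of $\Gamma_0$ is also an extension of $\Gamma_0$ with one leaf added in $F'$. By Proposition \ref{planarleaf}(2) this graph with two vertices is equivalent to one with a leaf in $F$. Erasing that leaf and using Lemma \ref{ext}(1), we may replace $\Gamma_0$ by a graph whose only vertex is marked in $F'$.

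Now $\Gamma_0\sim\Gamma_0'$ by Proposition \ref{core}. In a reduced graph a face with several marked corners has type $(n,0)$ with $n\ge2$, and the vertices marked in it neither begin nor end with a loop. Lemma \ref{ext} gives $\Gamma\sim\Gamma'$, and Proposition \ref{tilt} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem II]
By \eqref{euler} and Theorem I we may assume that the genus is one and that there are at most two faces. By Theorem A the two graphs $\Gamma,\Gamma'$ have the same labelled face types and the same $d$. By Proposition \ref{torus} they are equivalent to extensions of normal forms $M,M'$. In a normal form at most one vertex carries loops. So by Lemma \ref{ext} it suffices to achieve $M=M'$. With one face both are $K_d$; this recovers the result of \cite{Bo}.

With two faces, choose $M$ and $M'$ with $n_1$ as small as possible. They have the same $\kappa$ and $d$. If they differ, then by $(*)$ we may assume that $M$ is in the last three rows, with $n_1(M)>n_1(M')$ and $n_2(M)<n_2(M')\le n_2(\Gamma)$. By Lemma \ref{ext}(2), $\Gamma$ is then equivalent to an extension of the graph considered in Lemma \ref{link}. That graph is equivalent to one with a leaf in $F_1$. Erase this leaf and reduce the rest to a normal form. We find that $\Gamma$ is equivalent to an extension of a normal form with fewer than $n_1(M)$ marked corners in $F_1$, a contradiction.
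\end{proof}

Theorem III rests on the rigidity of necklaces. For the algebra of a single block $[B],[\bar B]$ the corresponding statement about tilting modules is due to Ni \cite{Ni}.

\begin{proposition}\label{rigid}
Let $A$ be the algebra of a necklace with $N\ge3$. Then $\End(T)\cong A$ for every basic two-term tilting complex $T$.
\end{proposition}

\begin{proof}
By Theorem B, the summands of $T$ are walks whose terms alternate between the degrees $-1$ and $0$, and all ends at $v_i$ have the same degree $r_i$. Recall that the edges of $B_i$ join $v_i$ and $v_{i+1}$.

Suppose that a walk turns from $B_i$ to $B_{i+1}$ at $v_{i+1}$. It continues along an edge of $B_{i+1}$ in degree $0$. At $v_{i+2}$ it can only turn to an earlier letter, which is in $\bar B_{i+1}$. Back at $v_{i+1}$ it can only turn to a later letter, which is in $B_{i+1}$. So it never leaves this block. In the same way it never leaves $B_i$ on the other side. Thus a summand $X$ lies in one block, or consists of two parts lying in consecutive blocks.

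Let $A_i$ be the factor algebra of $A$ by the idempotents outside $B_i$. Its graph is $[B_i],[\bar B_i]$, and the part of $X$ in $B_i$ is $X_i=X\otimes_AA_i$. We have $\Hom(X_i,X_i[1])=0$, since this space is a quotient of $\Hom(X,X[1])$. Exchanging the two words is an automorphism $\sigma$ of $A_i$ which fixes the primitive idempotents. Two-term complexes without self-extensions are determined by their $g$-vectors \cite[Theorem 5.5]{AIR}, so $X_i$ is invariant under $\sigma$. As $\sigma$ exchanges the two vertices, it inverts the walk of $X_i$. Hence this walk joins $v_i$ to $v_{i+1}$, and its two ends have the same degree.

Consequently a summand inside $B_i$ forces $r_i=r_{i+1}$. A summand with parts in $B_i$ and $B_{i+1}$ forces $r_i=-1$ and $r_{i+2}=0$. If $r$ is not constant, there is an index $j$ with $r_j=0$ and $r_{j+1}=-1$. Then no summand involves $B_j$, which is impossible as $T$ generates. So $r$ is constant and every summand lies in one block.

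The classes of the summands form a basis of the Grothendieck group, so exactly $k_i$ of them lie in $B_i$. By $\sigma$-invariance they leave $v_i$ and $v_{i+1}$ in the same order. At $v_{i+1}$ they precede the summands in $B_{i+1}$. By Theorem B the graph of $\End(T)$ is the same necklace.
\end{proof}

\begin{proof}[Proof of Theorem III]
The relation ``$B$ is the endomorphism algebra of a two-term tilting complex over $A$'' is symmetric, and it covers tilting and cotilting modules. By Proposition \ref{rigid}, the algebra of a necklace with $N\geq3$ is alone in its class under this relation. Its quiver is an oriented cycle with double arrows inside the blocks and single arrows between them. So it determines $(k_1,\dots,k_N)$ up to rotation. The necklaces below have no unmarked face, hence finite global dimension.

Let $g\ge2$ and $L\ge1$. Consider the $L+1$ sequences consisting of $p$ entries $2$, then $j$ entries $1$, then $g-1$ entries $3$, then $L-j$ entries $1$, for $0\le j\le L$. No two of them are rotations of each other. By \eqref{neck} and \eqref{euler} their necklaces have $p$ faces, genus $g$ and the same $\phi$. By Theorem A at least $(L+1)/3$ of them are derived equivalent.

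Let $g=1$, so that $p\ge3$. Take distinct numbers $n_1,\dots,n_p\geq1$, with sum $N$, and the necklace $\Lambda(2,1^{n_1-1},\dots,2,1^{n_p-1})$. By \eqref{neck} its faces have the types $(n_i,n_i+2)$. It contains $K_N$, so $d=N$. By Theorem A, the $(p-1)!\ge2$ cyclic orders of the $n_i$ give derived equivalent algebras, and these are pairwise non isomorphic.
\end{proof}

\appendix
\section{Tilting modules associated to the transformations}

\begin{proof}[Proof of Proposition \ref{tilt}]
Moving a letter from just before $h$ to just after $\bar h$, or back, amounts to dragging the end of an arc along the adjacent arc $h$. This turns a dissection into a dissection. Flips and slides are sequences of such steps. We compute the resulting walks and apply Theorem B. Edges which are not moved are placed in degree $0$.

\emph{Flips.} An edge $\{h,\bar h\}$ of $S$ becomes the walk $a(h),h,a(\bar h)$, with degrees $0,-1,0$. An edge outside $\Delta$ is placed in degree $0$. If one of its letters lies in $X(h)$, it is prolonged at that end by $h$ in degree $-1$ and then by $a(\bar h)$ in degree $0$. All ends have degree $0$.

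\emph{Slide of a leaf $[x]$.} The edge $x$ becomes the walk $x,a$, with degrees $-1,0$. The only end of degree $-1$ is the one at the leaf.

\emph{Slide of a pendant bigon $[x\,y]$.} After the slide, drag both ends of $y$ backward along $x$. This only exchanges the names of the two edges. Starting from the vertex $[x\,y]$, the two walks are now $x,a$ and $x,y,x,a$, with degrees $-1,0$ and $-1,0,-1,0$. Both ends at this vertex have degree $-1$, and all other ends have degree $0$.

In each case Theorem B gives a tilting complex $T$ in degrees $-1$ and $0$ with $\End(T)\cong A(\Gamma')$. It remains to see that its differential is injective. A term $P_h$ of degree $-1$ has a basis consisting of the identity and of the morphisms $(h',h)$ and $(h',\bar h)$. The identity is sent to the sum of the turns at $h$ and $\bar h$. A morphism $(h',h)$ is sent to the basis element $(h',h'')$ if the walk turns from $h$ to $h''$. If there is no turn at $h$, then $h$ is an end of degree $-1$. In all our walks such an end is the first letter of its word, so no morphism $(h',h)$ exists.

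Each letter of each term takes part in at most one turn. Hence distinct basis elements have nonzero images with disjoint supports. So $T$ is a projective resolution of $H^0(T)$, which is therefore a tilting module.
\end{proof}

\end{document}
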